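\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\res}{\operatorname{res}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ohat}{\hat{\mathrm{O}}^{+}}

\begin{document}

\title[The Borcherds-Gersten complex]{The Borcherds-Gersten complex: \\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma attached to an orthogonal modular variety a sequence built from sublattices and elliptic modular forms.
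His theorem states that it is a complex, and that the Borcherds lifting maps it to the Gersten complex.
We give a short proof of the first statement:
the residue map is contraction with the weight, and a contraction has square zero.
We show that the second statement is false as it stands, however the Borcherds products are normalized,
and we prove it with an explicit correction term made of rational constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Since Beilinson's work on modular curves \cite{Be},
modular functions with known divisors have been a basic source of classes in algebraic $K$-theory.
On orthogonal modular varieties such functions are supplied by Borcherds products \cite{Bo98}.
Their zeros and poles lie on special cycles, which carry Borcherds products in turn.
Ma \cite{Ma2} organized this recursion into a modular counterpart of the Gersten complex.
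Our aim is to simplify the proof of his main theorem, and to correct one half of its statement.

Let $L_0$ be an even lattice of signature $(2,n)$, $n>0$, with Hermitian domain $\D$.
Let $\G<\mathrm{O}^{+}(L_0)$ contain $-1$ and the discriminant kernel, and put $X=\D/\G$.
A primitive sublattice $L$ of signature $(2,n-r)$ gives a special cycle $Z_L\subset X$ of codimension $r$,
a finite group $G_L$, and a $\Q$-space $M(L)$ of inputs for Borcherds products $\psi_L(f)$ of weight $0$.
As in \cite{Ma2}, these products are normalized following \cite{HMP}.
Ma's sequence and the rational Gersten complex have the terms
\begin{equation*}
\sM_p^{r}=\bigoplus_{L \bmod \G}\bigl(\wedge^{p-r}M(L)\bigr)^{G_L},
\qquad
\sK_p^{r}=\bigoplus_{\operatorname{codim}Z=r}K^M_{p-r}\C(Z).
\end{equation*}
The Borcherds lift map $\psi\colon \sM_p^r\to\sK_p^r$ takes
$f_1\wedge\cdots\wedge f_{k}$ to the symbol $\{\psi_L(f_1),\dots,\psi_L(f_k)\}$.
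Theorem 1.1 of \cite{Ma2} asserts, for $p\leq n$, that $\partial\partial=0$ on $\sM_p^\bullet$ and that $\partial\psi=\psi\partial$.

Put $R=\Q^{\times}\otimes\Q$, and extend $\psi$ to $R\otimes\sM_{p-1}^r\to\sK_p^r$ by $a\otimes\eta\mapsto a\cdot\psi(\eta)$.
We prove the following.

\begin{theorem}[Theorem \ref{thm: main}]\label{thm: intro}
Let $0<p\leq n$.
\begin{enumerate}
\item $\sM_p^\bullet$ is a complex.
\item $\partial\psi=\psi\partial+\psi\varepsilon$ for an explicit map
$\varepsilon\colon\sM_p^r\to R\otimes\sM_{p-1}^{r+1}$.
In particular, $\psi$ is a morphism of complexes $\sM_p^\bullet\to\sK_p^\bullet/R\cdot\sK_{p-1}^\bullet$.
\item With the differential $(\omega,\eta)\mapsto(\partial\omega,\varepsilon\omega-\partial\eta)$,
the sum $\sM_p^\bullet\oplus(R\otimes\sM_{p-1}^\bullet)$ is a complex,
and $\psi$ is a morphism from it to $\sK_p^\bullet$.
\end{enumerate}
\end{theorem}

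Part (1) is Ma's first assertion in full.
Parts (2) and (3) replace his second assertion, which is false:
Proposition \ref{prop: counter} gives an example with $p=2$ and $n=4$
in which $\partial\psi\neq\psi\partial$ for every choice of the constant factors in the Borcherds products.

\subsection*{The idea}

Let $w_{L'}(f)$ be the weight of the quasi-pullback of $\psi_L(f)$ to $L'\subset L$.
For $f\in M(L)$ and $L'$ of corank $1$, this is also the order of $\psi_L(f)$ along the divisor of $L'$.
So the residue map is contraction with $w_{L'}$, followed by quasi-pullback.
If $L''\subset L$ has corank $2$, then
\begin{equation*}
\sum_{L''\subset L'\subset L}w_{L'}=w_{L''},
\end{equation*}
because each nonzero vector of a plane lies on exactly one line through the origin.
Hence the sum of the double residues contracts twice with $w_{L''}$, and vanishes.
To apply this on $X$, we use $\G$-invariant families indexed by all sublattices.
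One orbit count then removes the transfer maps and the ramification indices.

\subsection*{Related works}

The sequence $\sM_p^\bullet$ and the map $\psi$ are due to Ma \cite{Ma2};
an earlier modular sequence was proposed by Ramakrishnan \cite{Ra}.
In \cite{Ma2}, $\partial\partial=0$ is deduced on $\wedge^2$ from Kato's theorem \cite{Ka} by means of the Borcherds lifting.
It is then extended in three more steps, using a compatibility of residues with transfers.
Our proof of (1) needs none of this, and involves neither Borcherds products nor $K$-theory.

The proof of (2) keeps Ma's way of computing tame symbols (\cite{Ma2} \S 5.2).
What is new there is the constant in Lemma \ref{lem: restriction}, which is taken to be $\pm1$ in \cite{Ma2} Lemma 2.1.
A special case of this constant is classical in the theory of modular polynomials (see \cite{Za}).

The weight formula for quasi-pullback goes back to \cite{BKPSB} and is also used in \cite{Ma2}.
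Cancellation over the hyperplanes through a flat of codimension $2$ is familiar from Orlik-Solomon algebras \cite{OS};
see \cite{Xu} for their relation to Gersten complexes of tori.
Weighting by orders of inertia groups is the usual treatment of cycles on a quotient (\cite{Fu} Example 1.7.6).

\subsubsection*{Organization}

\S\ref{sec: Borcherds} and \S\ref{sec: K} contain the background and the restriction formula.
Residue maps are treated in \S\ref{sec: residue} and assembled in \S\ref{sec: complex}.
The theorem is proved in \S\ref{sec: proof}, and the counterexample is given in \S\ref{sec: counter}.
For part (1) it is enough to read \S\S\ref{ssec: cycles}, \ref{ssec: qp}, \ref{ssec: res}, \ref{ssec: boundary} and \ref{ssec: proof 1}.

\section{Borcherds products}\label{sec: Borcherds}

\subsection{Special cycles}\label{ssec: cycles}

The letters $L, L', L'', N$ denote primitive sublattices of $L_0$ of signature $(2,\ast)$.
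(In \S\ref{ssec: qp} and \S\ref{ssec: normalization} the ambient lattice plays no role.)
We put $\D_L=\D\cap\mathbb{P}L_{\C}$, so that $Z_L$ is the image of $\D_L$ in $X$.
Let $S_L$ be the stabilizer of $L$ in $\G$, and $I_L\lhd S_L$ the finite subgroup fixing $\D_L$ pointwise.
If $\dim\D_L>0$, then $I_L$ consists of the elements acting on $L$ by $\pm1$.
The normalization of $Z_L$ is $X_L=\D_L/S_L$.

Let $\Ohat(L)$ be generated by $-1$ and the discriminant kernel $\ker(\mathrm{O}^+(L)\to\mathrm{O}(L^\vee/L))$,
and let $F_L$ be the function field of $\D_L/\Ohat(L)$.
An element of the discriminant kernel of $L$, extended by the identity on $L^\perp$,
belongs to the discriminant kernel of each $N\supset L$ (\cite{Ni}).
Thus $F_L/\C(Z_L)$ is a finite Galois extension.
Its group $G_L$ is a quotient of $S_L$.

\subsection{Quasi-pullback}\label{ssec: qp}

For $L$ of signature $(2,b)$, let $M(L)_\ast$ be the space of weakly holomorphic modular forms
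$f=(f_\lambda)_{\lambda\in L^\vee/L}$ of weight $1-b/2$ for the Weil representation of $L$,
with rational Fourier coefficients.\footnote{In \cite{Ma2} rationality is imposed only on the principal part and the constant term of $f_0$.
Rationality of all coefficients is implicit there, since \cite{HMP} requires it.
Our proof of (1) is valid with either definition.}
For $x\in L^\vee$ we put
\begin{equation*}
f[x]=q^{-(x,x)/2}f_{x+L},
\end{equation*}
and write $c_f(x)=c_f(-x)$ for the constant term of this series.
We set
\begin{equation*}
w(f)=c_f(0)/2, \qquad M(L)=\ker w\subset M(L)_\ast .
\end{equation*}

For $L'\subset L$, the quasi-pullback $M(L)_\ast\to M(L')_\ast$ is
the contraction with the theta series of the orthogonal complement (\cite{Ma1} \S 3).
Written out, it is
\begin{equation}\label{eqn: qp}
(f|_{L'})[y]=\sum_{x\mapsto y}f[x],
\end{equation}
the sum over the fiber of the orthogonal projection $L^\vee\to (L')^\vee$.
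This formula shows that quasi-pullback commutes with isometries and that $(f|_{L'})|_{L''}=f|_{L''}$.
Taking $y=0$ gives
\begin{equation}\label{eqn: weight}
w_{L'}(f):=w(f|_{L'})=w(f)+\sum_{\pm x\perp L'}c_f(x).
\end{equation}
Here and below, $\pm x\perp L'$ runs over the pairs of nonzero vectors of $L^\vee$ orthogonal to $L'$.
They lie in a negative-definite lattice, so only finitely many have $c_f(x)\neq0$.

\subsection{Normalization and restriction}\label{ssec: normalization}

Assume $\dim\D_L>0$.
All multiplicative groups will be tensored with $\Q$.
Thus roots of unity are ignored, and denominators of $f$ may be cleared.
When such a group is written additively, the class of $a$ is denoted by $\{a\}$.

A Borcherds product of $f\in M(L)_\ast$ is a meromorphic modular form on $\D_L$ with weight $w(f)$ and divisor
$\sum c_f(x)\,(x^\perp\cap\D_L)$, summed over the pairs $\pm x\in L^\vee$ of negative norm (\cite{Bo98} Theorem 13.3).
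Given $f$ and a form $\Psi$ with this weight and divisor, put
\begin{equation}\label{eqn: renormalized}
\Psi\|_{L'}=\Bigl(\Psi\cdot\prod_{\pm x\perp L'}\bigl(2\pi i\,(\cdot,x)\bigr)^{-c_f(x)}\Bigr)\Big|_{\D_{L'}} .
\end{equation}
Note that imprimitive vectors $x$ are included.
If $x\mapsto y$, the linear form $(\cdot,x)$ restricts to $(\cdot,y)$.
So \eqref{eqn: qp} shows that $\Psi\|_{L'}$ has the weight and divisor attached to $f|_{L'}$, and that
\begin{equation}\label{eqn: transitive}
(\Psi\|_{L'})\|_{L''}=\Psi\|_{L''}.
\end{equation}

Howard and Madapusi Pera construct the normalized product in two steps (\cite{HMP} \S 1.4 and \S 9).

(a) Suppose that $L=U\oplus K$ has rank $\geq 8$, where $U$ is the hyperbolic plane.
On the tube domain in $K_{\C}$ one takes the Borcherds product with leading coefficient $1$:
\begin{equation}\label{eqn: product}
\Psi_L(f)(Z)=e^{2\pi i(\varrho,Z)}\prod_{x\in K^\vee,\ (x,W)>0}\bigl(1-e^{2\pi i(x,Z)}\bigr)^{c_f(x)} .
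\end{equation}
Here $W$ is a Weyl chamber and $\varrho\in K_{\R}$ is its Weyl vector.
Away from the poles, the product converges normally when $\operatorname{Im}Z$ has large norm (\cite{Br} Theorem 3.22).
The form $\Psi_L(f)$ does not depend on the splitting:
its absolute value is prescribed by the theta lift,
and, up to a power of $2\pi i$ fixed by the weight, it is defined over $\Q$ on a geometrically connected Shimura variety.

(b) For general $L$ one uses the embedding trick of \cite{Bo98} \S 8.
Fix negative-definite even unimodular lattices $\Lambda_1,\Lambda_2$ of rank $24$
whose theta series satisfy $\theta_2-\theta_1=24\Delta$.
Each $L\oplus\Lambda_i$ splits off $U$ (\cite{Ni} Corollary 1.13.5), and one sets
\begin{equation}\label{eqn: trick}
\psi_L(f)=\frac{\Psi_{L\oplus\Lambda_2}(f/24\Delta)\|_L}{\Psi_{L\oplus\Lambda_1}(f/24\Delta)\|_L}.
\end{equation}
This is a Borcherds product of $f$, and it is algebraic (\cite{HMP} Theorem A).
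Conventions on powers of $2\pi i$ are immaterial in weight $0$, where these powers cancel.
The construction commutes with isometries, so we obtain a $\G$-equivariant family of linear maps
$\psi_L\colon M(L)\to F_L^\times\otimes\Q$.

For $L'\subset L$ we define a linear map $\kappa^L_{L'}\colon M(L)_\ast\to R$ by
\begin{equation}\label{eqn: kappa}
\kappa^L_{L'}(f)=\frac12\sum_{\pm x\perp L'}c_f(x)\,\{(x,x)\}.
\end{equation}

\begin{lemma}\label{lem: restriction}
Let $L'\subset L$ have corank $1$, with $\dim\D_{L'}>0$.
If $f\in M(L)$ and $w_{L'}(f)=0$, then
\begin{equation*}
\{\psi_L(f)|_{\D_{L'}}\}=\{\psi_{L'}(f|_{L'})\}+\kappa^L_{L'}(f).
\end{equation*}
\end{lemma}

\begin{proof}
First consider lattices $N'=U\oplus K'\subset N=U\oplus K$ as in (a), and any $h\in M(N)_\ast$.
Since $N'$ has rank $\geq5$, Theorem 1.1 of \cite{Ma1} says that
$\Psi_N(h)\|_{N'}=C\,\Psi_{N'}(h|_{N'})$ for some constant $C$.
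Choose $Y$ in the positive cone of $K'_{\R}$, orthogonal to no nonzero vector of $(K')^\vee$,
and a Weyl chamber for $h$ whose closure contains $Y$.
The factors of \eqref{eqn: product} with $(x,Y)=0$ correspond to the pairs $\pm x\perp N'$,
and the operation \eqref{eqn: renormalized} turns each of them into $\pm1$.
At $Z=itY$, the product of the other factors tends to $1$ as $t\to\infty$.
So each of $\Psi_N(h)\|_{N'}$ and $\Psi_{N'}(h|_{N'})$ is asymptotic to a function $\pm e^{at}$ with $a\in\R$.
Hence $C=\pm1$.

Apply this to $L'\oplus\Lambda_i\subset L\oplus\Lambda_i$ and $h=f/24\Delta$,
whose quasi-pullback is $(f|_{L'})/24\Delta$.
By \eqref{eqn: transitive} and \eqref{eqn: trick} we get
\begin{equation*}
\psi_L(f)\|_{L'}=\psi_{L'}(f|_{L'}).
\end{equation*}
Finally, the vectors $x\perp L'$ are proportional to each other, and $\sum_{\pm x}c_f(x)=0$ by \eqref{eqn: weight}.
The product in \eqref{eqn: renormalized} is therefore the constant $\prod_{\pm x}|(x,x)|^{-c_f(x)/2}$,
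whose class is $-\kappa^L_{L'}(f)$.
\end{proof}

\section{Milnor $K$-theory}\label{sec: K}

We write $K^M_kF$ for the Milnor $K$-group of a field $F$, tensored with $\Q$.
We need three standard facts (\cite{GS} Chapter 7, \cite{Su} Corollary 1.10, \cite{Mi} \S 11).

\begin{itemize}
\item[(K1)] If $F/E$ is finite Galois with group $G$, then $K^M_kE=(K^M_kF)^G$.
For $H<G$, the norm from $F^H$ to $E$ is $\sum_{\gamma\in G/H}\gamma$.
\item[(K2)] Let $v$ be a discrete valuation of $F$, not necessarily normalized.
The symbols $\{a,u_2,\dots,u_k\}$ with $v(u_i)=0$ span $K^M_kF$,
and sending them to $v(a)\{\bar u_2,\dots,\bar u_k\}$ defines a linear map to $K^M_{k-1}$ of the residue field.
This is the \textit{tame symbol} of $v$.
It is proportional to $v$ and compatible with restricting $v$ to a subfield.
\item[(K3)] $K^M_2\Q=0$. Thus the product of two elements of $R=K_1^M\Q$ vanishes.
\end{itemize}

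The differential of the Gersten complex $\sK_p^\bullet$ (\cite{Ka}) has the following component from $Z$ to $Z'$.
For each prime divisor $Y$ over $Z'$ in the normalization of $Z$,
take the tame symbol of the normalized valuation of $Y$, followed by the norm from $\C(Y)$ to $\C(Z')$.
Then sum over $Y$.
By (K2) and the projection formula,
\begin{equation}\label{eqn: constants}
\partial(a\cdot\xi)=-a\cdot\partial\xi \qquad (a\in R).
\end{equation}
In particular, these products span a subcomplex $R\cdot\sK_{p-1}^\bullet$ of $\sK_p^\bullet$.

\section{Residue maps}\label{sec: residue}

Throughout this section $L'\subset L$ has corank $1$, and $1\le k\leq\dim\D_L$.

\subsection{Construction}\label{ssec: res}

A linear form $\lambda$ on a vector space $V$ acts on $\wedge^\bullet V$ by the contraction
\begin{equation*}
\iota(\lambda)(f_1\wedge\cdots\wedge f_k)
=\sum_i(-1)^{i-1}\lambda(f_i)\,f_1\wedge\cdots\wedge\widehat{f_i}\wedge\cdots\wedge f_k .
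\end{equation*}
Contractions depend linearly on $\lambda$, anticommute, and have square zero.
For $\omega\in\wedge^kM(L)$ we put
\begin{equation*}
\res^L_{L'}\omega=\bigl(\iota(w_{L'})\,\omega\bigr)\big|_{L'}.
\end{equation*}
By \eqref{eqn: weight}, this is the residue map of \cite{Ma2} \S 5.1 before division by the ramification index.
Since $\ker w_{L'}$ has codimension $\le1$, the space $\wedge^kM(L)$ is spanned by the elements
\begin{equation}\label{eqn: adapted}
f_1\wedge\cdots\wedge f_k \quad\text{with}\quad w_{L'}(f_2)=\cdots=w_{L'}(f_k)=0 .
\end{equation}
The condition means that $f_i|_{L'}\in M(L')$ for $i\geq2$.
Hence $\res^L_{L'}$ takes values in $\wedge^{k-1}M(L')$.

\begin{proposition}\label{prop: square}
If $L''\subset L$ has corank $2$ and $\omega\in\wedge^kM(L)$, then
\begin{equation*}
\sum_{L''\subset L'\subset L}\res^{L'}_{L''}\res^L_{L'}\omega=0 .
\end{equation*}
\end{proposition}

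\begin{proof}
A nonzero vector of $L^\vee$ orthogonal to $L''$ is orthogonal to exactly one of the lattices $L'$.
So \eqref{eqn: weight} gives
\begin{equation}\label{eqn: lines}
\sum_{L'}w_{L'}=w_{L''} \quad\text{on } M(L),
\end{equation}
the sum being finite on each form.
By the transitivity of quasi-pullback,
\begin{equation*}
\sum_{L'}\res^{L'}_{L''}\res^L_{L'}\omega
=\sum_{L'}\bigl(\iota(w_{L''})\iota(w_{L'})\,\omega\bigr)\big|_{L''}
=\bigl(\iota(w_{L''})^2\omega\bigr)\big|_{L''}=0. \qedhere
\end{equation*}
\end{proof}

\subsection{Residue maps and tame symbols}\label{ssec: tame}

The order of vanishing along $\D_{L'}\subset\D_L$ is a discrete valuation of $F_L$ whose residue field lies in $F_{L'}$.
Let $t^L_{L'}\colon K^M_kF_L\to K^M_{k-1}F_{L'}$ be its tame symbol.
Contracting with the $R$-valued form \eqref{eqn: kappa}, we put
\begin{equation*}
\err^L_{L'}\omega=\bigl(\iota(\kappa^L_{L'})\iota(w_{L'})\,\omega\bigr)\big|_{L'}\ \in R\otimes\wedge^{k-2}M(L').
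\end{equation*}
This is zero if $k=1$.

\begin{proposition}\label{prop: tame}
On $\wedge^kM(L)$ we have $t^L_{L'}\,\psi=\psi\res^L_{L'}+\psi\err^L_{L'}$.
\end{proposition}

\begin{proof}
Take $\omega$ as in \eqref{eqn: adapted}.
The order of $\psi_L(f_i)$ along $\D_{L'}$ is $w_{L'}(f_i)$.
By (K2) and Lemma \ref{lem: restriction},
\begin{equation*}
t^L_{L'}\psi(\omega)=w_{L'}(f_1)\prod_{i=2}^k\Bigl(\{\psi_{L'}(f_i|_{L'})\}+\kappa^L_{L'}(f_i)\Bigr).
\end{equation*}
Expand the product.
The term without $\kappa$ is $\psi(\res^L_{L'}\omega)$.
The terms with one $\kappa$ add up to $\psi(\err^L_{L'}\omega)$, and the others vanish by (K3).
\end{proof}

\section{Borcherds-Gersten complex}\label{sec: complex}

\subsection{Boundary map}\label{ssec: boundary}

Let $p\leq n$.
We regard an element of $\sM_p^r$ as a family of elements $\omega_L\in\wedge^{p-r}M(L)$,
indexed by \textit{all} $L\subset L_0$ of corank $r$,
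which satisfies $\omega_{\gamma L}=\gamma\omega_L$ for $\gamma\in\G$ and is supported on finitely many $\G$-orbits.
Choosing one lattice in each orbit recovers the description in \S\ref{sec: intro}.

Fix $L'$ of corank $r+1\leq p$.
The $L'$-component of the boundary in \cite{Ma2} \S 6.1 has one term
for each $\G$-class of $L$ and each $S_L$-class of sublattices of $L$ that are $\G$-equivalent to $L'$.
These pairs are the $\G$-orbits of flags whose smaller member is equivalent to $L'$.
So we may index them by the $S_{L'}$-orbits of lattices $L\supset L'$ of corank $r$.
Each term is the residue, divided by the ramification index
\begin{equation*}
m(L',L)=[S_L\cap I_{L'}:I_L]
\end{equation*}
of $\D_L\to X_L$ along $\D_{L'}$, and followed by a transfer.
In a formula, $\partial=\res_\G$, where for an equivariant family $\rho=(\rho^L_{L'})$ of linear maps we write
\begin{equation}\label{eqn: boundary}
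(\rho_\G\,\omega)_{L'}=\sum_{\substack{L\supset L'\\ \bmod S_{L'}}}\frac1{m(L',L)}
\sum_{\gamma\in S_{L'}/(S_{L'}\cap S_L)I_{L'}}\gamma\,\rho^L_{L'}\omega_L .
\end{equation}
The group $I_{L'}$ acts trivially on the target:
either it acts on $L'$ by $\pm1$, or $\D_{L'}$ is a point and only $\wedge^0$ occurs.
In the latter case the inner sum has a single term.
(Transfers are defined in \cite{Ma2} \S 4.2 only in positive dimension.
For points we take the identity, as in the Gersten complex.)

Two finiteness properties are needed.
First, each $\G$-orbit contains only finitely many $L\supset L'$,
because the lattices $L^\perp$ are mutually isometric sublattices of the definite lattice $(L')^\perp$.
Second, $\iota(w_{L'})\omega_L\neq0$ for only finitely many $L'$ modulo $S_L$,
because the vectors of $L^\vee$ of a given negative norm form finitely many orbits.
We thus obtain maps
\begin{equation*}
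\partial=\res_\G\colon\sM_p^r\to\sM_p^{r+1},
\qquad
\varepsilon:=\err_\G\colon\sM_p^r\to R\otimes\sM_{p-1}^{r+1}.
\end{equation*}

\subsection{The complex}

Let $\hat\sM_p^\bullet=\sM_p^\bullet\oplus(R\otimes\sM_{p-1}^\bullet)$,
with $\hat\partial(\omega,\eta)=(\partial\omega,\varepsilon\omega-\partial\eta)$.

\begin{theorem}\label{thm: main}
For $0<p\leq n$ we have:
\begin{enumerate}
\item $\partial\partial=0$ on $\sM_p^\bullet$;
\item $\partial\psi=\psi\partial+\psi\varepsilon$ on $\sM_p^\bullet$;
\item $\hat\partial\hat\partial=0$ and $\partial\psi=\psi\hat\partial$ on $\hat\sM_p^\bullet$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Ma2} the theorem is combined with the isomorphisms $H^{p-m}\sK_p^\bullet\simeq\CH^p(X,m)_\Q$ for $m\leq2$.
The map $\varepsilon$ vanishes on $\sM_p^{p-1}$, and $\psi\varepsilon(\sM_p^{p-2})$ consists of decomposable cycles.
Hence Ma's maps
\begin{equation*}
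H^p\sM_p^\bullet\to\CH^p(X)_\Q, \qquad H^{p-1}\sM_p^\bullet\to\CH^p(X,1)_{\mathrm{ind},\Q}
\end{equation*}
to the Chow group and to the indecomposable part remain well defined.
By (3), the full groups $\CH^p(X,m)_\Q$ with $m\leq2$ receive maps from $H^{p-m}\hat\sM_p^\bullet$.
\end{remark}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{Proof of $\partial\circ\partial=0$}\label{ssec: proof 1}

Once $\omega_L$ is weighted by $|I_L|$, formula \eqref{eqn: boundary} becomes a plain sum.

\begin{lemma}\label{lem: unfold}
For $\rho=\res$ or $\err$, we have
\begin{equation*}
|I_{L'}|\,(\rho_\G\,\omega)_{L'}=\sum_{L\supset L'}|I_L|\,\rho^L_{L'}\omega_L .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $L\supset L'$, and put $S=S_{L'}\cap S_L$ and $I=I_{L'}$.
The $S_{L'}$-orbit of $L$ contributes $|I_L|\sum_{\gamma\in S_{L'}/S}\gamma\rho^L_{L'}\omega_L$ to the right side.
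As $SI$ fixes $\rho^L_{L'}\omega_L$, this is the inner sum of \eqref{eqn: boundary} multiplied by
\begin{equation*}
|I_L|\,[SI:S]=|I_L|\,|I|/|S\cap I|=|I|/m(L',L). \qedhere
\end{equation*}
\end{proof}

Apply the lemma twice and interchange the finite sums:
\begin{equation*}
|I_{L''}|\,(\partial\partial\omega)_{L''}
=\sum_{L\supset L''}|I_L|\sum_{L''\subset L'\subset L}\res^{L'}_{L''}\res^L_{L'}\omega_L .
\end{equation*}
This vanishes by Proposition \ref{prop: square}, which proves (1). \qed

\subsection{Borcherds lift map}

Let $\omega\in\sM_p^r$.
Above a non-special divisor of $X_L$, all Borcherds products are units.
By (K2), $\partial\psi(\omega)$ is therefore supported on special cycles.

Consider its component at $Z_{L'}$.
The prime divisors over $Z_{L'}$ in the various $X_L$ are indexed by the same orbits of flags
as the outer sum of \eqref{eqn: boundary}.
The divisor belonging to $L\supset L'$ is the image of $\D_{L'}$ in $X_L$.
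Its tame symbol is $m(L',L)^{-1}t^L_{L'}$ by (K2).
Its function field is that of $\D_{L'}/(S_{L'}\cap S_L)$, which lies between $\C(Z_{L'})$ and $F_{L'}$.
So by (K1) its norm map is the inner sum of \eqref{eqn: boundary}.
Thus $\partial\psi(\omega)=t_\G\,\psi(\omega)$.
Since $\psi$ is equivariant, Proposition \ref{prop: tame} gives
\begin{equation*}
t_\G\,\psi=\psi\res_\G+\psi\err_\G=\psi\partial+\psi\varepsilon .
\end{equation*}
This proves (2). \qed

\subsection{Adjoining the constants}

The equality $\partial\psi=\psi\hat\partial$ holds on $\sM_p^\bullet$ by (2),
and on $R\otimes\sM_{p-1}^\bullet$ by (2), \eqref{eqn: constants} and (K3).
In view of (1), the equality $\hat\partial\hat\partial=0$ amounts to $\varepsilon\partial=\partial\varepsilon$.
By Lemma \ref{lem: unfold}, it suffices to fix $L''\subset L$ of corank $2$ and $\omega\in\wedge^kM(L)$,
and to show that the elements
\begin{equation}\label{eqn: commutator}
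\bigl(\err^{L'}_{L''}\res^L_{L'}-\res^{L'}_{L''}\err^L_{L'}\bigr)\omega
=\bigl(\iota(\lambda_{L'})\iota(w_{L''})\iota(w_{L'})\,\omega\bigr)\big|_{L''}
\end{equation}
add up to zero over the intermediate lattices $L'$.
Here $\lambda_{L'}(f)=\kappa^L_{L'}(f)+\kappa^{L'}_{L''}(f|_{L'})$.

For intermediate lattices $N\neq L'$, let $s(L',N)\in\Q^\times$ be the squared sine of the angle
between their normal lines in $L_\Q$, and put $s(L',L')=1$.
Projection to $L'_\Q$ multiplies the norm of a vector $x\perp N$ by $s(L',N)$ when $N\ne L'$.
Hence \eqref{eqn: qp} and \eqref{eqn: kappa} give
\begin{equation*}
\lambda_{L'}=\kappa^L_{L''}+\frac12\sum_N\{s(L',N)\}\,w_N \quad\text{on } M(L).
\end{equation*}
Insert this in \eqref{eqn: commutator} and sum over $L'$.
The first term contributes zero, by \eqref{eqn: lines} and $\iota(w_{L''})^2=0$.
So does the second, because $s(L',N)$ is symmetric in $L'$ and $N$
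while $\iota(w_N)\iota(w_{L''})\iota(w_{L'})$ is antisymmetric.
This proves (3). \qed

\section{A counterexample}\label{sec: counter}

One might hope to remove $\varepsilon$ by rescaling the Borcherds products.
We show that this is impossible.

\begin{proposition}\label{prop: counter}
Let $L_0=2U\oplus\langle-2\rangle\oplus\langle-4\rangle$ and $\G=\Ohat(L_0)$.
Whatever constant factors are chosen in the Borcherds products,
$\psi\colon\sM_2^\bullet\to\sK_2^\bullet$ is not a morphism of complexes.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ generate $\langle-2\rangle,\langle-4\rangle$, and put $L_i=v_i^\perp$.
By theta decomposition, a form $f\in M(L_0)_\ast$ corresponds to
a weakly holomorphic Jacobi form of weight $0$, of index $1$ in $z_1$ and index $2$ in $z_2$.
With $\zeta_j=e^{2\pi iz_j}$, its coefficient of $q^0\zeta_1^a\zeta_2^b$ is $c_f(av_1/2+bv_2/4)$.
Quasi-pullback to $L_i$ corresponds to setting $z_i=0$ (\cite{Ma1} \S 2.2).

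We use the weak Jacobi forms of index $1$ and weights $-2$ and $0$ from \cite{EZ} \S 9:
\begin{equation*}
A=(\zeta-2+\zeta^{-1})+O(q),\qquad B=(\zeta+10+\zeta^{-1})+O(q).
\end{equation*}
They satisfy $A(\tau,0)=0$ and $B(\tau,0)=12$.
Write $A_i=A(\tau,z_i)$ and $B_i=B(\tau,z_i)$, and let $E_4,E_6$ be the Eisenstein series with constant term $1$.
Define $f$ and $g$ by
\begin{equation*}
f\leftrightarrow B_1B_2^2+85E_6A_1A_2^2,
\qquad
g\leftrightarrow\tfrac14A_1A_2(E_4B_2+3E_6A_2).
\end{equation*}
We have $c_f(0)=10\cdot102-85\cdot12=0$, so $f\in M(L_0)$.
Setting $z_i=0$ gives $w_{L_1}(f)=612$ and $w_{L_2}(f)=720$.
The $q^0$-term for $g$ is
\begin{equation*}
(\zeta_1-2+\zeta_1^{-1})(\zeta_2^2-\zeta_2-\zeta_2^{-1}+\zeta_2^{-2}).
\end{equation*}
Hence $g\in M(L_0)$, $\kappa^{L_0}_{L_1}(g)=0$ and $\kappa^{L_0}_{L_2}(g)=\{1/4\}$.
The factor $A_1A_2$ gives $g|_{L_1}=0$ and $g|_{L_2}=0$.
By Lemma \ref{lem: restriction}, $\psi_{L_0}(g)$ is constant on $\D_{L_1}$ and on $\D_{L_2}$,
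with absolute values $1$ and $1/4$ respectively.

Now take $\omega=f\wedge g\in\sM_2^0$.
Since $g|_{L_i}=0$, the components of $\partial\omega$ at $L_1$ and $L_2$ vanish.
Let $\alpha\psi_{L_0}(f)$ and $\beta\psi_{L_0}(g)$ be any normalizations of the two products.
The tame symbols of $\{\alpha\psi_{L_0}(f),\beta\psi_{L_0}(g)\}$ at $Z_{L_1}$ and $Z_{L_2}$
are nonzero rational multiples of $\{\beta\}$ and $\{\beta/4\}$.
They cannot both vanish, so $\partial\psi(\omega)\neq\psi(\partial\omega)$.
\end{proof}

\begin{remark}
The constant in Lemma \ref{lem: restriction} can be checked by hand for $L=2U$.
Let $J_m=q^{-m}+O(q)$ be the modular function with this expansion.
The Borcherds product of $J_4-J_1$ is the modular polynomial $\Phi_4(j(\tau_1),j(\tau_2))$.
On the diagonal, its factor $j(\tau)-j(\tau+\frac12)$ has leading coefficient $2$,
and the leading coefficients of the other five factors are roots of unity.
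A normalized product for $L'=U\oplus\langle2\rangle$ has leading coefficient of absolute value $1$.
This agrees with $\kappa^L_{L'}(J_4-J_1)=\{2\}$, and contradicts \cite{Ma2} Lemma 2.1.

The proof of that lemma appeals to Zemel's restriction formula for theta lifts \cite{Ze}.
That formula holds after the logarithmic singularities attached to the vectors $x\perp L'$ have been subtracted.
When their orders cancel, the subtracted terms add up to a constant, which need not be zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be}Beilinson, A.~A.
\textit{Higher regulators and values of L-functions.}
J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem{Bo98}Borcherds, R.
\textit{Automorphic forms with singularities on Grassmannians.}
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BKPSB}Borcherds, R.; Katzarkov, L.; Pantev, T.; Shepherd-Barron, N.~I.
\textit{Families of K3 surfaces.}
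J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{Br}Bruinier, J.~H.
\textit{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors.}
Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem{EZ}Eichler, M.; Zagier, D.
\textit{The theory of Jacobi forms.}
Progr. Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem{Fu}Fulton, W.
\textit{Intersection theory.} 2nd edition. Springer, 1998.

\bibitem{GS}Gille, P.; Szamuely, T.
\textit{Central simple algebras and Galois cohomology.}
2nd edition. Cambridge Univ. Press, 2017.

\bibitem{HMP}Howard, B.; Madapusi Pera, K.
\textit{Arithmetic of Borcherds products.}
Ast\'erisque \textbf{421} (2020), 187--297.

\bibitem{Ka}Kato, K.
\textit{Milnor $K$-theory and the Chow group of zero cycles.}
Contemp. Math. \textbf{55} (1986), 241--253.

\bibitem{Ma1}Ma, S.
\textit{Quasi-pullback of Borcherds products.}
Bull. Lond. Math. Soc. \textbf{51} (2019), 1061--1078.

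\bibitem{Ma2}Ma, S.
\textit{Borcherds products approximating Gersten complex.}
arXiv:2601.13643.

\bibitem{Mi}Milnor, J.
\textit{Introduction to algebraic $K$-theory.}
Ann. of Math. Studies \textbf{72}, Princeton Univ. Press, 1971.

\bibitem{Ni}Nikulin, V.~V.
\textit{Integral symmetric bilinear forms and some of their applications.}
Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{OS}Orlik, P.; Solomon, L.
\textit{Combinatorics and topology of complements of hyperplanes.}
Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{Ra}Ramakrishnan, D.
\textit{Modular curves, modular surfaces, and modular fourfolds.}
in ``Algebraic cycles and motives. Vol. 1'',
LMS Lecture Note Ser. \textbf{343} (2007), 278--292.

\bibitem{Su}Suslin, A.~A.
\textit{Reciprocity laws and the stable rank of polynomial rings.}
Math. USSR Izv. \textbf{15} (1980), 589--623.

\bibitem{Xu}Xu, P.
\textit{A note on polyhedral cones and toric polylogarithms.}
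arXiv:2607.01543.

\bibitem{Za}Zagier, D.
\textit{Traces of singular moduli.}
in ``Motives, polylogarithms and Hodge theory, Part I'', 211--244, Int. Press, 2002.

\bibitem{Ze}Zemel, S.
\textit{Seesaw identities and theta contractions with generalized theta functions, and restrictions of theta lifts.}
Ramanujan J. \textbf{63} (2024), 749--771.

\end{thebibliography}

\end{document}
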